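\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Mod}{\operatorname{mod}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Exp}{\operatorname{Exp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Conformal measures of unicritical polynomials:\\
ergodicity and its failure at Cremer points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper asks how far the ergodicity of conformal measures extends
among polynomials with a single critical point.

Let $f$ be a polynomial with Julia set $J(f)$, and let $\delta>0$. A Borel
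probability measure $\mu$ on $J(f)$ is \emph{$\delta$-conformal} if
\[
  \mu(f(A))=\int_A|f'|^\delta\,d\mu
\]
for every Borel set $A$ on which $f$ is injective. It is \emph{ergodic} if
every Borel set $X=f^{-1}(X)$ has measure $0$ or $1$.

A polynomial is \emph{unicritical} if it is conjugate to $z^d+c$, $d\ge2$.
An infinitely renormalizable unicritical polynomial has \emph{a priori
bounds} if infinitely many of its renormalizations can be represented by
polynomial-like maps $U\to V$ with $\Mod(V\setminus\overline U)$ bounded
below.

Prado \cite{P} proved ergodicity for three classes of unicritical
polynomials: the parabolic ones; the real ones of even degree; and the
quadratic ones that satisfy the secondary limb condition and are either
finitely renormalizable or have a priori bounds. Our first result contains
all three and makes no assumption on combinatorics or degree.

\begin{thm}\label{A}
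Let $f$ be a unicritical polynomial with no irrationally indifferent
periodic point. If $f$ is infinitely renormalizable, suppose that it has a
priori bounds. Then for each $\delta>0$ there is at most one
$\delta$-conformal measure, and it is ergodic.
\end{thm}

One would like to say that every conformal measure of every unicritical
polynomial is ergodic. Our main result is that this is false. Put
$f_\theta(z)=e^{2\pi i\theta}z+z^2$. An irrational
$\theta=[0;a_1,a_2,\dots]$ is of \emph{high type} if all $a_n$ are at least
the universal constant $N$ of Theorem~\ref{IS} below. By Yoccoz \cite{Y},
the fixed point $0$ is a Cremer point exactly when $\theta$ is not a Brjuno
number. There are uncountably many such $\theta$ of high type.

\begin{thm}\label{B}
Let $\theta$ be of high type and suppose that $f_\theta$ has a Cremer point
at $0$. Then for every $\delta\ge2$ the polynomial $f_\theta$ has continuum
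many pairwise singular $\delta$-conformal measures, all without atoms.
\end{thm}

\begin{cor}\label{C}
For such $\theta$ and $\delta$ there are uncountably many ergodic
$\delta$-conformal measures. There is also a non-atomic $\delta$-conformal
measure for which $J(f_\theta)$ contains infinitely many disjoint invariant
sets of positive measure.
\end{cor}

In Theorem~\ref{A} the new case is the infinitely renormalizable one. For
finitely renormalizable maps it suffices to insert the bounds of Kahn and
Lyubich \cite{KL} into Prado's argument; compare \cite{RS}. For infinitely
renormalizable maps that argument needs \emph{unbranched} bounds, which keep
the other small postcritical sets away from the central small Julia set.
They are supplied by the secondary limb condition or by the real structure,
and are also used for Feigenbaum maps in \cite{AL}. We do without them. The
gain is in the hypothesis: we do not exhibit a map that has a priori bounds
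but no unbranched ones.

We know of no earlier example of a unicritical polynomial with a
non-ergodic conformal measure. For Collet--Eckmann maps the number of
ergodic components is at most the number of critical points \cite{Pr}, and
the non-ergodic measures of \cite{GS} are atomic and need several critical
points. Corollary~\ref{C} shows that no such bound holds in general.

The measures of Theorem~\ref{B} are pulled back from compact invariant sets
near the Cremer point, where they are automorphic in the sense of Douady and
Yoccoz \cite{DY}. For exponent $0$, that is for invariant measures, one has
uniqueness instead \cite{AC,PM}. We work in the renormalization tower of Inou
and Shishikura \cite{IS}. Following heights through this tower is a method of
Cheraghi \cite{C1,C2}, who found in this way a one-parameter family of
invariant sets. What we add is that the weights $|Df^n|^\delta$ concentrate
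near the lowest available height at every level, so that each height carries
its own measure.

We do not settle the case of Siegel disks, of Cremer points that are not of
high type, or of infinitely renormalizable maps without a priori bounds. We
also do not decide whether area is ergodic on the Cremer Julia sets of
positive area found in \cite{BC}. High type enters only through
Theorem~\ref{IS}; see \cite{DL,Li} for progress on estimates of this kind for
all rotation numbers.

\section{Renormalization and combinatorics}

We write $J=J(f)$, and $P$ for the closure of the orbit of the critical
value. In \S\ref{fin} and \S\ref{cb}, $f(z)=z^d+c$. A compact forward
invariant set is \emph{expanding} if some iterate has derivative of modulus
at least $2$ on it. Two standard facts will be used.

\begin{itemize}
\item[(J)] For each $\rho>0$ there is $m$ with $f^m(B(x,\rho))\supset J$ for
all $x\in J$. Hence the diameters of the sets $f^k(B(x,\rho))$, $k\ge0$, are
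bounded below in terms of $\rho$. So is $\mu(B(x,\rho))$, if $\mu$ is
conformal.
\item[(E)] Let $\Lambda$ be an expanding set of a holomorphic map $G$ and let
$O$ be a neighborhood of $\Lambda$. There is $r>0$ such that the following
holds for all small $\eta>0$ and all $g$ close enough to $G$. If
$y,\dots,g^{t-1}(y)$ are within $\eta$ of $\Lambda$, then $B(g^t(y),r)$ pulls
back univalently along this orbit, and the $t$ pull-backs lie in $O$.
\end{itemize}

\subsection{Finitely renormalizable polynomials}\label{fin}

An open set is \emph{nice} if no point of its boundary ever enters it. The
following comes from the puzzle. It is due to Yoccoz and Lyubich for $d=2$;
see \cite{KL,AKLS,KS} for all degrees.

\begin{theorem}\label{KL}
Let $f$ be at most finitely renormalizable, with all cycles repelling.
\begin{itemize}
\item[(a)] Every compact forward invariant subset of $J\setminus\{0\}$ is
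expanding.
\item[(b)] If $0$ is recurrent, there are nice topological disks $V_n\ni0$
with $\diam V_n\to0$ and $\inf_n\Mod(V_n\setminus\overline{V_n'})>0$. Here
$V_n'$ is the component containing $0$ of the domain of the first return map
to $V_n$.
\end{itemize}
\end{theorem}

In case (b), $V_n$ pulls back univalently along the orbit of any point up to
its first entry into $V_n'$. Indeed, a pull-back of $V_n$ that contains $0$
lies in $V_n'$ (compare \cite{P}). Since $V_n'$ is nice, the corresponding
pull-backs of $V_n'$ are pairwise disjoint.

\subsection{Complex bounds}\label{cb}

In this subsection $f$ is infinitely renormalizable with a priori bounds.
Thus there are polynomial-like maps $g_n=f^{p_n}:U_n\to V_n$ of degree $d$,
with $p_n\to\infty$, with connected filled Julia sets $K_n\ni0$, and with
moduli bounded below. We often write $p$ for $p_n$. Put
\[
  K_n^j=f^j(K_n),\qquad F_n=\bigcup_{0<j<p}K_n^j .
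\]
Since $g_n$ has degree $d$, for $0<j<p$ the map $f^{p-j}$ sends
$V_n^j=f^j(U_n)$ conformally onto $V_n$. In particular $0\notin V_n^j$. So
$K_n^j$ is the filled Julia set of a polynomial-like restriction of $f^p$
that has range $V_n^j$ and is conformally conjugate to $g_n$. We have
$f^p(F_n)=F_n$ and $0\notin F_n$.

We use McMullen's compactness theorem \cite[Theorem 5.8]{M1} in the following
form.

\begin{theorem}\label{cpt}
Consider polynomial-like maps of degree $d$ with moduli bounded below, whose
filled Julia sets are connected, uniformly bounded, and of diameter bounded
below. Their domains contain neighborhoods of a definite size of the filled
Julia sets. Every sequence of such maps has a subsequence converging,
uniformly near $\overline U$, to a polynomial-like map $G:U\to V$ of degree
$d$, where $\overline U$ lies in the domains of the approximating maps. All
limit points of their filled Julia sets lie in the filled Julia set of $G$.
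\end{theorem}

\begin{lemma}\label{land}
We have $\diam K_n\to0$. Every orbit that converges to $P$ accumulates at $0$
and enters each $K_n$.
\end{lemma}

\begin{proof}
If $\diam K_n\not\to0$, then by Theorem~\ref{cpt} a subsequence of $f^{p_n}$
is bounded on a fixed disk meeting $J$. This is impossible, since the disk
contains escaping points.

As $P\subset K_n\cup F_n$, the orbit of each point of $P$ meets every $K_n$,
and so has $0$ in its closure. Hence any orbit converging to $P$ accumulates
at $0$. A point lying in two of the sets $K_n^j$, $0\le j<p$, has its whole
orbit in the compact set $F_n\not\ni0$, so it is not in $P$. Thus the compact
sets $P\cap K_n^j$ are pairwise disjoint. An orbit converging to $P$
eventually follows them in cyclic order. One of its points therefore stays in
$U_n$ under all iterates of $f^p$, and so belongs to $K_n$.
\end{proof}

From now on we use the coordinate $z/\diam K_n$ near $K_n$. After passing to
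a subsequence, $g_n$ converges in this coordinate to a polynomial-like map
$G:U\to V$. Let $Q$ be its filled Julia set and $J(G)=\partial Q$. The next
lemma takes the place of the unbranched condition. Intersections of
polynomial-like maps are used in a similar way in \cite[Theorem 5.11]{M1}.

\begin{lemma}\label{Lambda}
Along a further subsequence, there is a nonempty, totally disconnected,
expanding set $\Lambda\subset J(G)$ such that each point of
$Q\setminus\Lambda$ has a neighborhood disjoint from $F_n$ for all large $n$.
\end{lemma}

\begin{proof}
Fix a neighborhood $U'\Subset U$ of $Q$, and consider those $K_n^j$, $0<j<p$,
that meet $U'$.

Such a set is not contained in $U$. Otherwise, being $f^p$-invariant, it
would lie in $K_n$, and applying $f^{p-j}$ would give $0\in F_n$. So its
diameter is bounded below. Its diameter is also bounded above, because
$V_n^j$ omits $0$ and contains a neighborhood of $K_n^j$ of size comparable
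to $\diam K_n^j$.

Each of these sets contains a critical point of $f^p$, namely a preimage of
$0$ under $f^{p-j}$. Different $j$ give different points. By
Theorem~\ref{cpt}, $f^p$ has no other critical point within a definite
distance of it. So the number of these sets is bounded. Along a subsequence,
the corresponding polynomial-like maps converge to finitely many maps
$G_i:\widetilde U_i\to\widetilde V_i$, with filled Julia sets $Q_i$ and with
$0\notin\widetilde U_i$.

On $U\cap\widetilde U_i$ we have $G=G_i$, as both are limits of $f^{p_n}$.
The map $G:U\cap\widetilde U_i\to V\cap\widetilde V_i$ is proper and has no
critical point. The components of $V\cap\widetilde V_i$ are simply connected.
So $G$ maps each component of $U\cap\widetilde U_i$ conformally onto one of
them. Only finitely many components meet the compact invariant set
$Q\cap Q_i$, and $U\cap\widetilde U_i\Subset V\cap\widetilde V_i$. The
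corresponding inverse branches therefore contract the hyperbolic metric of
$V\cap\widetilde V_i$ uniformly. It follows that $Q\cap Q_i$ is expanding,
and that its connected subsets are points.

Let $\Lambda$ be the union of the sets $Q\cap Q_i$ and one repelling cycle of
$G$. A finite union of totally disconnected expanding sets is again such a
set. Every limit point of the $F_n$ in $Q$ lies in some $Q_i$, which proves
the last assertion.
\end{proof}

\begin{lemma}\label{pull}
Let $k\ge0$ be the first time at which $f^k(x)\in K_n$, and let
$W\subset U_n\setminus F_n$ be a topological disk containing $f^k(x)$. Then
$W$ pulls back univalently to $x$. No point of this pull-back enters $K_n$
before time $k$.
\end{lemma}

\begin{proof}
For $0<m\le k$ let $W_m$ be the component of $f^{-m}(W)$ that contains
$f^{k-m}(x)$. Since $0\in K_n$, it suffices to show that
$W_m\cap K_n=\emptyset$.

Suppose $z\in W_m\cap K_n$. Then $f^m(z)\notin F_n$, so $m$ is a multiple of
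$p$. Each of $W_p,W_{2p},\dots,W_m$ meets $K_n$. As $U_n$ is a component of
$f^{-p}(V_n)$, they all lie in $U_n$, by induction. So an iterate of $g_n$
takes $f^{k-m}(x)$ into $K_n$. Hence $f^{k-m}(x)\in K_n$, contrary to the
choice of $k$.
\end{proof}

\begin{lemma}\label{branches}
There are finitely many Jordan domains $D_s\subset U$, round disks
$\Delta_s,B_s\Subset D_s$ with $B_s$ centered on $J(G)$, and a constant $C$
with the following property. For every large $n$ in our subsequence there is
a countable family of univalent inverse branches $H:D_s\to\C$, $s=s(H)$, of
iterates of $f$ such that:
\begin{itemize}
\item[(i)] every point whose orbit converges to $P$ lies in one of the sets
$H(\Delta_s\cap K_n)$;
\item[(ii)] no point lies in more than $C$ of the sets $H(B_s\cap K_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an open set $O\supset\Lambda$ with
$\overline O\subset U\setminus\{0\}$ and $J(G)\not\subset\overline O$. Take
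$r$ from (E), and put $L=1+\sup_U|G'|$. Fix a small $\eta$ such that
$(2L+3)\eta<r$ and the $\eta$-neighborhood of $\Lambda$ lies in $O$.

Let $a\in Q$ with $\dist(a,\Lambda)\ge\eta/2$. The disk
$B(a,2\dist(a,\Lambda))$ meets $\partial Q$, so it contains a point outside
$Q$. It remains connected when the totally disconnected set $\Lambda$ is
removed. Join $a$ to that point by a simple polygonal arc in the disk that
avoids $\Lambda$, and stop at the first point of $J(G)$. The resulting arc,
possibly a single point, lies in $Q\setminus\Lambda$. By Lemma~\ref{Lambda}
it has a Jordan neighborhood
\[
  D\subset U\cap B(a,2\dist(a,\Lambda))
\]
that is disjoint from $F_n$ for large $n$.

Choose a disk $\Delta\Subset D$ centered at $a$, of radius at most $\eta$.
The iterated preimages of a point of $J(G)\setminus\overline O$ are dense in
$J(G)$. So there are a disk $B\Subset D$ centered on $J(G)$ and an integer
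$m$ such that $G^m$ is defined near $\overline B$ and
$G^m(\overline B)\cap\overline O=\emptyset$. Finitely many of the disks
$\Delta$ cover $\{a\in Q:\dist(a,\Lambda)\ge\eta/2\}$. This defines
$D_s,\Delta_s,B_s$ and $m_s$.

Let $n$ be large and let the orbit of $x$ converge to $P$. Let $y=f^k(x)$ be
its first entry into $K_n$. By Lemma~\ref{land}, and since $0\notin F_n$, the
$g_n$-orbit of $y$ accumulates at $0$. So there is a first $t\ge0$ with
$\dist(g_n^t(y),\Lambda)\ge\eta$, and $g_n^t(y)\in\Delta_s$ for some $s$.

If $t\ge1$, then $\dist(g_n^t(y),\Lambda)\le L\eta$, whence
$D_s\subset B(g_n^t(y),r)$. By (E), $D_s$ pulls back univalently to a disk
$W\ni y$, and the $t$ pull-backs lie in $O$. If $t=0$, put $W=D_s$. In both
cases $W\cap F_n=\emptyset$, because $f^p(F_n)=F_n$. By Lemma~\ref{pull}, $W$
pulls back univalently to $x$. We obtain a branch $H$ of $f^{-(k+tp)}$ on
$D_s$ with $x\in H(\Delta_s\cap K_n)$. The family of all such branches
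satisfies (i).

Now let $x'\in H(B_s\cap K_n)$. By Lemma~\ref{pull}, $k$ is the first entry
time of $x'$ into $K_n$. Let $T$ be the first time at which the $g_n$-orbit
of $f^k(x')$ is outside $O$. Then $t\le T\le t+m_s$. So $x'$ allows at most
$\sum_s(m_s+1)$ triples $(k,t,s)$, and the triple together with $x'$
determines $H$. This proves (ii).
\end{proof}

\subsection{Near-parabolic renormalization}

Put $\theta_0=\theta$, and let $\theta_{n+1}$ be the fractional part of
$1/\theta_n$. Define
\[
 \Exp(\zeta)=-\tfrac4{27}\,\overline{e^{2\pi i\zeta}},\qquad
 \hgt(\Exp\zeta)=\Im\zeta,\qquad
 R_n(\zeta)=\min\{|\zeta|,\ |\zeta-1/\theta_n|,\ 1/\theta_n\}.
\]
Points of large \emph{height} $\hgt$ are close to $0$. For a holomorphic or
antiholomorphic map $g$, let $\|Dg(w)\|=|w|\,|Dg(w)|/|g(w)|$ be the norm of
its derivative in the metric $|dw|/|w|$.

\begin{theorem}[Inou--Shishikura, Cheraghi]\label{IS}
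There are universal constants $N,k,\rho_0,Y_0,C_0>0$ with the following
property. If all $a_n\ge N$, there are holomorphic maps $f_n$, $n\ge0$, with
$f_0$ linearly conjugate to $f_\theta$, and univalent maps $\varphi_n$ from a
neighborhood of $\Pi_n=\{1\le\Re\zeta\le1/\theta_n-k\}$ into
$\C\setminus\{0\}$, such that:
\begin{itemize}
\item[(a)] $f_n$ is univalent on $B(0,\rho_0)$, $f_n(0)=0$ and
$f_n'(0)=e^{2\pi i\theta_n}$.
\item[(b)] $\varphi_n(\zeta+1)=f_n(\varphi_n(\zeta))$ whenever
$\zeta,\zeta+1\in\Pi_n$.
\item[(c)] For $\zeta\in\Pi_n$ with $\Im\zeta\ge Y_0$,
\[
 \Big|\hgt\varphi_n(\zeta)-\theta_n\Im\zeta-\frac1{2\pi}\log R_n(\zeta)\Big|
 \le C_0,\qquad
 \frac1{C_0}\le R_n(\zeta)
 \Big|\frac{\varphi_n'(\zeta)}{\varphi_n(\zeta)}\Big|\le C_0 .
\]
\item[(d)] Let $s\in[2,3]$ and $S=\{s\le\Re\zeta<s+1\}$. If $\zeta\in S$ and
$\Im\zeta\ge Y_0$, then $\varphi_n(\zeta)$ returns to $\varphi_n(S)$ under
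$f_n$ in at most $1/\theta_n+k$ steps. The first return $\varphi_n(\zeta')$
satisfies $\Exp\zeta'=f_{n+1}(\Exp\zeta)$.
\end{itemize}
\end{theorem}

Here $\varphi_n$ is the inverse of the perturbed Fatou coordinate of $f_n$,
and $f_{n+1}$ is the near-parabolic renormalization of $f_n$. Items (a), (b)
and (d) are from \cite{IS}, with the uniform constant $k$ from \cite{BC,C1}.
Item (c) is read off from Cheraghi's comparison of $\varphi_n$ with an
explicit covering map \cite{C1,C2} (see also \cite[\S2]{SY}):
\[
 \varphi_n(\zeta)=\frac{z_n}{1-e^{-2\pi i\theta_nu_n(\zeta)}},\qquad
 |z_n|\asymp\theta_n,\quad |u_n'|\asymp1,\quad
 |u_n(\zeta)-\zeta|=O(\log R_n(\zeta)),
\]
where $z_n$ is the other fixed point of $f_n$ near $0$. We may assume
$N\ge2k+10$.

We need one global fact as well.

\begin{theorem}[{Dudko--Lyubich \cite[Theorem 1.2]{DL}}]\label{DL}
For every irrational $\theta$ there is a compact set, containing $0$ and the
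critical point, which $f_\theta$ maps homeomorphically onto itself. In
particular the other preimage $-e^{2\pi i\theta}$ of $0$ is not in $P$.
\end{theorem}

We call the plane of $f_n$ \emph{level $n$}. Fix a \emph{cut} $s\in[2,3]$;
unless stated otherwise, $s=2$. Let $w$ be a point of level $n+1$ of height
at least $Y_0$. Write $w=\Exp\zeta$ with $\zeta\in S$, and put
$\lambda(w)=\varphi_n(\zeta)$. Let $b(w)$ be the first return time in (d).
The \emph{floors} over $w$ are the points
\[
  w_j=f_n^j(\lambda(w)),\qquad 0\le j<b(w),
\]
of level $n$. By (d), the next point of this orbit is $\lambda(f_{n+1}(w))$.
We write $\|Dw_j\|$ for the norm of the derivative of the local
antiholomorphic map $w\mapsto w_j$. Finally, for $y\ge1$ put
\[
  m_n(y)=\min\{y,1/\theta_n\},\qquad
  \Gamma_n(y)=\theta_ny+\frac1{2\pi}\log m_n(y).
\]
The function $\Gamma_n$ is increasing and unbounded. Since $\theta_n\le1/8$,
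\begin{equation}\label{Gamma}
 \Gamma_n(y)\le y/4,\qquad
 |\Gamma_n(y)-\Gamma_n(y')|\le|y-y'|/4\qquad(y,y'\ge2).
\end{equation}

\begin{lemma}\label{floors}
There are universal constants $Y_1,C_1$ such that, for $y=\hgt w\ge Y_1$ and
$m=m_n(y)$:
\begin{itemize}
\item[(i)] $\hgt w_j\ge\Gamma_n(y)-C_1$ and $\|Dw_j\|\le C_1/m$;
\item[(ii)] the map $(w,j)\mapsto w_j$ is injective;
\item[(iii)] for $\delta\ge2$, with constants depending only on $\delta$,
\[
 \sum_j\|Dw_j\|^\delta\asymp
 \sum_j\|Dw_j\|^\delta e^{|\hgt w_j-\Gamma_n(y)|}\asymp m^{1-\delta}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $r_j=\min\{1/\theta_n,\ y+\min(j,|1/\theta_n-j|)\}$. Then $r_j\ge m$ and
$r_j\asymp R_n(\zeta+j)$. As long as $\zeta+j\in\Pi_n$, items (b) and (c)
give
\begin{equation}\label{est}
 \hgt w_j=\Gamma_n(y)+\frac1{2\pi}\log\frac{r_j}m+O(1),\qquad
 \|Dw_j\|\asymp\frac1{r_j}.
\end{equation}
Only boundedly many floors remain. Distinguishing whether or not
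$1/\theta_n\ge\sqrt y$, we see that
$\Gamma_n(y)\ge\min\{\sqrt y,\frac1{4\pi}\log y\}$. So for $Y_1$ large the
floors just considered are close to $0$. There, by (a) and Koebe's theorem,
$f_n$ changes heights by at most $1$ and $\|Df_n\|\asymp1$. Hence
\eqref{est} holds for all floors, and all floors lie in $B(0,\rho_0)$. This
gives (i).

Suppose $w_j=w'_{j'}$ with $j\le j'$. Injectivity of $f_n$ gives
$w_0=w'_{j'-j}$. Since $w_0\in\varphi_n(S)$ and $b(w')$ is a first return
time, $j=j'$ and $w=w'$. This gives (ii).

We have $b(w)\ge1/(2\theta_n)$, so at least $m/2$ indices satisfy
$r_j\le2m$. This gives the lower bound in (iii). By \eqref{est}, the larger
sum in (iii) is at most a constant times $\sum_jr_j^{-\delta}(r_j/m)^{\beta}$,
where $\beta=1/2\pi$. Note that $\delta-\beta>1$. Terms with
$r_j<1/\theta_n$ occur only if $m=y$, and they contribute at most
\[
 3m^{-\beta}\sum_{i\ge0}(m+i)^{\beta-\delta}=O(m^{1-\delta}).
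\]
The other terms number at most $2/\theta_n$. They contribute at most
$2m^{1-\delta}(\theta_nm)^{\delta-1-\beta}\le2m^{1-\delta}$.
\end{proof}

We take $Y_1\ge Y_0$ so large that every $f_n$ changes heights by at most $1$
on $\{\hgt\ge Y_1\}$.

\section{Measure estimates}

\subsection{Comparing conformal measures}

\begin{lemma}\label{reduce}
If no two $\delta$-conformal measures are mutually singular, then there is at
most one, and it is ergodic.
\end{lemma}

\begin{proof}
If $\mu\ne\mu'$ are $\delta$-conformal, the positive and negative parts of
$\mu-\mu'$ are nonzero and satisfy the conformality relation. So do the
restrictions of $\mu$ to an invariant set and to its complement. Normalizing
gives a singular pair in the first case, and also in the second if $\mu$ is
not ergodic.
\end{proof}

A point $x\in J$ is \emph{conical} if, for some $r>0$ and infinitely many
$k$, the disk $B(f^k(x),r)$ pulls back univalently to $x$. Every point of $J$
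whose orbit does not converge to $P$ is conical. The next lemma is well
known; see \cite{M2}.

\begin{lemma}\label{conical}
Mutually singular $\delta$-conformal measures $\mu_1,\mu_2$ give zero mass to
the conical points. In particular, almost every orbit converges to $P$.
\end{lemma}

\begin{proof}
At a conical point $x$, Koebe's theorem and (J) give radii $\rho\to0$ with
\[
 \mu_1(B(x,\rho))\asymp\rho^\delta\asymp\mu_2(B(x,\rho)).
\]
By the Besicovitch differentiation theorem,
$\mu_2(B(x,\rho))/\mu_1(B(x,\rho))\to0$ for $\mu_1$-almost every $x$. The
same holds with the two measures exchanged.
\end{proof}

\begin{lemma}\label{compare}
Let $\mu_1,\mu_2$ be probability measures on $\C$ and let $C>0$. Suppose that
for every $\rho>0$ there are countably many pairs of Borel sets $(A_i,A_i')$
such that:
\begin{itemize}
\item the $A_i$ cover $\mu_1$-almost everything, and no point lies in more
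than $C$ of the $A_i'$;
\item $\diam(A_i\cup A_i')\le\rho$ and $\mu_1(A_i)\le C\mu_2(A_i')$.
\end{itemize}
Then $\mu_1\le C^2\mu_2$.
\end{lemma}

\begin{proof}
Let $E$ be compact. Summing over the $A_i$ that meet $E$ gives
\[
 \mu_1(E)\le C^2\mu_2\{z:\dist(z,E)\le\rho\}.
\]
Now let $\rho\to0$.
\end{proof}

\subsection{Automorphic measures near a Cremer point}

Let $f=f_\theta$ have a Cremer point at $0$, so that $J$ is the filled Julia
set. The involution $\iota(z)=-e^{2\pi i\theta}-z$ satisfies
$f\circ\iota=f$. By Theorem~\ref{DL} there is a disk $D$ centered at $0$ such
that $\iota(\overline D)$ is disjoint from $P\cup\overline D$. Then $f$ is
univalent on $D$. A nonzero finite measure $\nu$ with compact support in $D$
is \emph{automorphic} if $f_*(|f'|^\delta\nu)=\nu$.

\begin{lemma}\label{extend}
Let $\delta\ge2$. Each non-atomic automorphic measure $\nu$ gives rise to a
non-atomic $\delta$-conformal measure. Mutually singular automorphic measures
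give rise to measures carried by disjoint invariant sets.
\end{lemma}

\begin{proof}
We first recall why the Poincar\'e series
\[
 \Xi(w)=\sum_{k\ge0}\ \sum_{f^k(z)=w}|Df^k(z)|^{-\delta}
\]
is locally bounded on $J\setminus P$. Take a disk $\Delta$ centered on $J$
whose double is disjoint from $P$. Inside it, take a disk $\Delta_0$ in the
basin of infinity on which the Green function varies by a factor less than
$2$. The images of $\Delta_0$ under all inverse branches of all iterates are
pairwise disjoint and lie in a bounded set, so their areas have a finite sum.
By Koebe's theorem the series for $\delta=2$ is bounded on $\Delta$. Its
terms are then bounded, so the same holds for all $\delta\ge2$.

The support $Z$ of $\nu$ satisfies $f(Z)=Z$, so $Z\subset J$. For a measure
$\tau$ without atoms put
\[
 f^*\tau(A)=\int\sum_{z\in A,\ f(z)=w}|f'(z)|^{-\delta}\,d\tau(w).
\]
Since $\nu$ is automorphic, $f^*\nu=\nu+\iota_*\nu$. Define
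\[
  \mu=\nu+\sum_{k\ge0}(f^*)^k\iota_*\nu .
\]
The sum has mass $\int\Xi\,d\iota_*\nu$, which is finite because $\iota(Z)$
is a compact subset of $J\setminus P$. The measure $\mu$ lives on $J$, has no
atoms, and satisfies $f^*\mu=\mu$. So its normalization is
$\delta$-conformal.

Let $\nu,\nu'$ be mutually singular, with supports $Z,Z'$. The map $f$ is a
homeomorphism of $Z\cup Z'$ that preserves the null sets of both measures. So
they are carried by disjoint Borel sets $E=f(E)$ and $E'=f(E')$. The
invariant sets $\bigcup_kf^{-k}(E)$ and $\bigcup_kf^{-k}(E')$ are disjoint
and carry the two conformal measures.
\end{proof}

\subsection{Lifting measures through the tower}\label{lifting}

Fix $\theta$ of high type and $\delta\ge2$. Constants in this subsection
depend only on $\delta$. We write $|\tau|$ for the total variation of a
signed measure, and $[z]$ for the unit mass at $z$.

Let $\tau$ be a finite measure on $\{\hgt\ge Y_1+1\}$ at level $n+1$. Define
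its \emph{lift} to level $n$ and its \emph{defect} by
\[
 L_n\tau=\int\sum_{j<b(w)}\|Dw_j\|^\delta\,[w_j]\,d\tau(w),\qquad
 \partial\tau=(f_{n+1})_*\big(\|Df_{n+1}\|^\delta\tau\big)-\tau .
\]
Defects at level $0$ are defined in the same way. Applying $f_n$ moves each
floor over $w$ to the next one, and the last one to $\lambda(f_{n+1}(w))$. By
the chain rule the sum telescopes:
\begin{equation}\label{defect}
 \partial(L_n\tau)=\lambda_*\big(\|D\lambda\|^\delta\,\partial\tau\big).
\end{equation}

Let $L_n^s$ be the lift defined with the cut $s$, and let
$E_s=\Exp\{2\le\Re\zeta<s\}$. Moving the cut from $2$ to $s$ changes the
floors over $w$ in two ways. It removes $\lambda(w)$ if $w\in E_s$, and it
adds $\lambda(f_{n+1}(w))$ if $f_{n+1}(w)\in E_s$. Hence
\begin{equation}\label{cut}
 L_n^s\tau-L_n\tau
 =\lambda_*\big(\mathbf 1_{E_s}\|D\lambda\|^\delta\,\partial\tau\big).
\end{equation}

Choose a number $l_0\ge Y_1+4\delta+2C_1+2$, and define $l_n$ by
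$\Gamma_n(l_{n+1})=l_n$. By \eqref{Gamma}, $l_n\ge4^nl_0$. At level $n$ put
\[
 \Omega_n=\{\hgt\ge l_n-2C_1\},\qquad v_n(w)=e^{|\hgt w-l_n|},
\]
and let $\kappa_n=m_n(l_{n+1})^{1-\delta}$. By Lemma~\ref{floors}(i) and
\eqref{Gamma}, the floors over $\Omega_{n+1}$ lie in $\Omega_n$.

For $y,y'\ge4\delta$ we have $|\log m_n(y)-\log m_n(y')|\le|y-y'|/(4\delta)$.
So for $w\in\Omega_{n+1}$ of height $y$,
\[
 v_{n+1}(w)^{-1/4}\le\frac{m_n(y)^{1-\delta}}{\kappa_n}\le v_{n+1}(w)^{1/4}.
\]
By \eqref{Gamma} we also have
$v_n(w_j)\le e^{|\hgt w_j-\Gamma_n(y)|}\,v_{n+1}(w)^{1/4}$. Thus
Lemma~\ref{floors}(iii) gives a constant $C_2\ge2$ such that, for every
finite measure $\tau$ on $\Omega_{n+1}$,
\begin{equation}\label{drift}
 \int v_n\,dL_n\tau\le C_2\kappa_n\int v_{n+1}^{1/2}\,d\tau,\qquad
 |L_n\tau|\ge C_2^{-1}\kappa_n\int v_{n+1}^{-1/4}\,d\tau .
\end{equation}

Put $A=C_2^8$. Let $\mathcal M_n$ be the set of probability measures $\sigma$
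on $\Omega_n$ with $\int v_n\,d\sigma\le A$. This set is tight and weakly
closed, hence weakly compact. Write $\widehat L_n\sigma=L_n\sigma/|L_n\sigma|$.
The following lemma is the main estimate: the constant lost at each level
does not accumulate.

\begin{lemma}\label{key}
If $\sigma\in\mathcal M_{n+1}$, then $\widehat L_n\sigma\in\mathcal M_n$.
Moreover, there is a constant $C$ such that
\[
 |L_n\sigma|\ge\kappa_n/C,\qquad
 |\partial\widehat L_n\sigma|\le C|\partial\sigma|,
\]
and every atom of $\widehat L_n\sigma$ has mass at most $C/m_n(l_{n+1})$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\int v_{n+1}^{1/2}\,d\sigma\le A^{1/2}$ and
$\int v_{n+1}^{-1/4}\,d\sigma\ge A^{-1/4}$. So \eqref{drift} gives the lower
bound on $|L_n\sigma|$, and also
\[
 \int v_n\,d\widehat L_n\sigma\le C_2^2A^{3/4}=A.
\]
The measures $\sigma$ and $\partial\sigma$ live at heights at least
$l_{n+1}-2C_1-1\ge l_{n+1}/2$. There Lemma~\ref{floors}(i) gives
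$\|Dw_j\|^\delta\le C\kappa_n/m_n(l_{n+1})$. The bound on the defect now
follows from \eqref{defect}. The bound on atoms follows from
Lemma~\ref{floors}(ii).
\end{proof}

\section{Proof of Theorem 1}

By Lemma~\ref{reduce} it suffices to derive a contradiction from a pair
$\mu_1,\mu_2$ of mutually singular $\delta$-conformal measures. By
Lemma~\ref{conical}, both are carried by non-conical points, whose orbits
converge to $P$.

\subsection{The finitely renormalizable cases}

Suppose first that $0\notin J$. If $f$ has no parabolic cycle, then no orbit
in $J$ converges to $P$, a contradiction. If it has one, then by the flower
theorem an orbit in $J$ that converges to $P$ lands on that cycle. Both
measures then have an atom at every point of the cycle, so they are not
singular.

If $0\in J$, all cycles are repelling and Theorem~\ref{KL} applies. If $0$ is
not recurrent, then $P$ is expanding. By (E), an orbit converging to $P$ is
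conical unless it passes through $0$. So both measures have an atom at $0$,
again a contradiction.

If $0$ is recurrent, then Theorem~\ref{KL}(a) and (E) show that every
non-conical orbit accumulates at $0$. Exchanging the measures if necessary,
assume that $\mu_1(V_n')\le\mu_2(V_n')$ for infinitely many $n$. Let
$h:V_n\to\C$ run over the inverse branches given by first entries into
$V_n'$. The sets $h(V_n')$ are disjoint and cover almost everything. By
Koebe's theorem, $\mu_1(h(V_n'))\le C\mu_2(h(V_n'))$.

The set $h(V_n)$ contains a disk centered on $J$ whose radius is comparable
to $\diam h(V_n')$, and an iterate of $f$ maps this disk into $V_n$. By (J),
the diameters of the sets $h(V_n')$ tend to $0$ uniformly as $n\to\infty$.
Lemma~\ref{compare} now contradicts singularity.

\subsection{The infinitely renormalizable case}

Exchanging the measures and passing to a subsequence, assume that
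$\mu_1(K_n)\le\mu_2(K_n)$ for all $n$. Pass to the further subsequence of
\S\ref{cb}, and take the sets and branches of Lemma~\ref{branches}.

The map $G$ has no attracting cycle, since such a cycle would persist for
$g_n$. In particular $G$ has no exceptional point. As $B_s$ meets $J(G)$,
some iterate $G^i$ maps an open set compactly contained in $B_s$ onto a
neighborhood of $Q$. So for large $n$ we have
$g_n^i(B_s\cap K_n)\supset K_n$, and $|Dg_n^i|$ is bounded on $K_n$
independently of $n$. By conformality,
\[
  \mu_2(K_n)\le C\mu_2(B_s\cap K_n).
\]

For a branch $H$, put $A_H=H(\Delta_s\cap K_n)$ and $A_H'=H(B_s\cap K_n)$.
By Koebe's theorem $H$ has uniformly bounded distortion on
$\Delta_s\cup B_s$. Let $|H'|$ denote its derivative at any point of that
set, in the original coordinate. Then
\[
 \mu_1(A_H)\le C|H'|^\delta\mu_1(K_n)\le C|H'|^\delta\mu_2(K_n)
 \le C'\mu_2(A_H').
\]

We may discard the branches for which $A_H$ misses $J$. For the others,
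$H(D_s)$ contains a disk centered on $J$ whose radius is comparable to
$\diam H(\Delta_s\cup B_s)$. An iterate of $f$ maps this disk into $D_s$,
whose diameter in the original coordinate is $O(\diam K_n)$. By
Lemma~\ref{land} and (J), $\diam(A_H\cup A_H')\to0$ uniformly as
$n\to\infty$.

The remaining hypotheses of Lemma~\ref{compare} are (i) and (ii) of
Lemma~\ref{branches}. So $\mu_1$ is absolutely continuous with respect to
$\mu_2$, a contradiction. This proves Theorem~\ref{A}. \qed

\section{Proof of Theorem 2}

We keep the notation of \S\ref{lifting}. We construct one automorphic measure
for each large $l_0$, and then show that these measures are pairwise singular
and have no atoms.

\subsection{Construction of the measures}

\begin{lemma}\label{exist}
There are measures $\sigma_n\in\mathcal M_n$, $n\ge0$, with
$\partial\sigma_n=0$ and $\sigma_n=\widehat L_n\sigma_{n+1}$.
\end{lemma}

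\begin{proof}
For $M\ge1$, let $\sigma^M_M\in\mathcal M_M$ be normalized area, in the
metric $|dw|/|w|$, on the annulus $\{l_M\le\hgt\le l_M+1\}$. By Koebe's
theorem, on this annulus $f_M$ changes heights by $O(e^{-2\pi l_M})$, and
$\|Df_M\|=1+O(e^{-2\pi l_M})$. Hence
$|\partial\sigma_M^M|=O(e^{-2\pi l_M})$.

For $n<M$ put $\sigma_n^M=\widehat L_n\sigma_{n+1}^M$. By Lemma~\ref{key},
$\sigma_n^M\in\mathcal M_n$ and
\[
  |\partial\sigma_n^M|\le C^{M+1}e^{-2\pi l_M}.
\]
This tends to $0$ as $M\to\infty$, because $l_M\ge4^M$. Along a subsequence,
$\sigma_n^M$ converges weakly for every $n$. The limits
$\sigma_n\in\mathcal M_n$ have zero defect.

It remains to pass to the limit in the lift. Choose $s\in(2,3)$ so that
$\sigma_{n+1}$ charges neither the ray $\Exp\{\Re\zeta=s\}$ nor its preimage
under $f_{n+1}$. This excludes only countably many $s$. Off these two curves,
the floors defined with the cut $s$ and their weights depend continuously on
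$w$, and the sum of the weights is bounded. Therefore
$L_n^s\sigma^M_{n+1}\to L_n^s\sigma_{n+1}$ weakly. By \eqref{cut},
\[
 |L_n^s\sigma^M_{n+1}-L_n\sigma^M_{n+1}|\to0
 \qquad\text{and}\qquad L_n^s\sigma_{n+1}=L_n\sigma_{n+1}.
\]
Hence $\sigma_n=\widehat L_n\sigma_{n+1}$.
\end{proof}

The equation $\partial\sigma_0=0$ says that $\nu=|z|^\delta\sigma_0$
satisfies $(f_0)_*(|f_0'|^\delta\nu)=\nu$. We identify $f_0$ with $f_\theta$
by the linear conjugacy. When $l_0$ is large, $\nu$ has compact support in
$D$, so it is automorphic. It has the same null sets as $\sigma_0$.

\subsection{Singularity and absence of atoms}

For a Borel set $X\subset\Omega_n$, let $T_n(X)$ be the subset of level $0$
obtained from $X$ by taking floors $n$ times. By Lemma~\ref{floors}(ii),
disjoint sets have disjoint images under $T_n$. Also
$\sigma_0(T_n(\Omega_n))=1$.

\begin{lemma}\label{tail}
There is a constant $C$ such that
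$\sigma_0(T_n(X))\le C^n\sigma_n(X)^{1/2}$ for all $n\ge1$ and all $X$.
\end{lemma}

\begin{proof}
Let $\tau_n$ be the restriction of $\sigma_n$ to $X$. For $i<n$ put
$\tau_i=L_i\tau_{i+1}/|L_i\sigma_{i+1}|$. By Lemma~\ref{floors}(ii), $\tau_0$
is the restriction of $\sigma_0$ to $T_n(X)$. By \eqref{drift} and
Lemma~\ref{key},
\[
 \int v_i^{1/2}\,d\tau_i\le\int v_i\,d\tau_i
 \le C\int v_{i+1}^{1/2}\,d\tau_{i+1}.
\]
Finally $v_0\ge1$, and the Cauchy--Schwarz inequality gives
$\int v_n^{1/2}\,d\tau_n\le(A\,\sigma_n(X))^{1/2}$.
\end{proof}

\emph{Singularity.} Put $X_n=\{w\in\Omega_n:|\hgt w-l_n|\le n^2\}$. Since
$\sigma_n\in\mathcal M_n$, the complement of $X_n$ has $\sigma_n$-measure at
most $Ae^{-n^2}$. By Lemma~\ref{tail}, $\sigma_0(T_n(X_n))\to1$.

Let $l_0'\ne l_0$ be another starting height, and mark the corresponding
objects with primes. The operation $T_n$ does not depend on this choice. By
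\eqref{Gamma}, $|l_n-l_n'|\ge4^n|l_0-l_0'|$. So for large $n$ the sets $X_n$
and $X_n'$ are disjoint, and hence so are $T_n(X_n)$ and $T_n(X_n')$. Since
$\sigma_0(T_n(X_n))$ and $\sigma_0'(T_n(X_n'))$ both tend to $1$, the
measures $\sigma_0$ and $\sigma_0'$ are mutually singular.

\medskip
\emph{Absence of atoms.} We claim that $l_{n+1}\le1/\theta_n$ for infinitely
many $n$. Otherwise $l_n=\theta_nl_{n+1}+\frac1{2\pi}\log(1/\theta_n)$ for
all $n\ge n_0$, and so
\[
 \sum_{n\ge n_0}\theta_{n_0}\cdots\theta_{n-1}\log\frac1{\theta_n}
 \le2\pi l_{n_0}<\infty .
\]
Then $\theta$ is a Brjuno number, and $0$ is not a Cremer point.

For such $n$ we have $m_n(l_{n+1})=l_{n+1}$ and
$l_n\le1+\frac1{2\pi}\log l_{n+1}$. By Lemma~\ref{key}, every atom of
$\sigma_n$ has mass $O(e^{-2\pi l_n})$. An atom $z$ of $\sigma_0$ lies in
$T_n(\{w\})$ for some $w\in\Omega_n$. So Lemma~\ref{tail} gives
\[
 \sigma_0(\{z\})=O(C^ne^{-\pi l_n})
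\]
for infinitely many $n$. As $l_n\ge4^n$, it follows that $\sigma_0(\{z\})=0$.

\medskip
We have obtained a non-atomic automorphic measure for every large real number
$l_0$, and these measures are pairwise singular. Lemma~\ref{extend} completes
the proof of Theorem~\ref{B}. \qed

\begin{proof}[Proof of Corollary~\ref{C}]
A probability measure $\mu$ on $J$ is $\delta$-conformal if and only if
\[
 \int\sum_{f(z)=w}\psi(z)\,d\mu(w)=\int\psi\,|f'|^\delta\,d\mu
\]
for all continuous $\psi$, where preimages are counted with multiplicity. So
the $\delta$-conformal measures form a compact convex metrizable set, and its
extreme points are ergodic. Suppose there were only countably many extreme
points. By Choquet's theorem every $\delta$-conformal measure would be a
countable convex combination of them. Mutually singular measures cannot both
give positive weight to the same extreme point. So any pairwise singular
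family would be countable, contrary to Theorem~\ref{B}.

For the second assertion take $\sum_{i\ge1}2^{-i}\mu_i$, where the $\mu_i$
are distinct measures from our family. By Lemma~\ref{extend} they are carried
by disjoint invariant sets.
\end{proof}

\end{document}
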